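\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Quasi-triangular structures on\\ bicrossproducts and abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newenvironment{pf}[1][Proof]{\noindent{\em #1}: }{\hfill$\Box$\medskip}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Lu, Yan and Zhu classified the positive quasi-triangular structures on the
Hopf algebra $H(G;G_+,G_-)$ of a factorized finite group. We give a formula
for all of its quasi-triangular structures, over any field. Each one is
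obtained from a unique positive structure by means of two independent
bicharacters. In particular, if the Hopf algebra is quasi-triangular at all,
then it has a positive quasi-triangular structure. We deduce this from a
classification valid for every finite dimensional abelian extension of Hopf
algebras, with arbitrary cocycles and in arbitrary characteristic, and also
for infinite dimensional ones. An example shows that the reduction to
positive structures fails in the presence of cocycles.
\end{abstract}

\section{Introduction}

A unique factorization $G=G_+G_-$ of a finite group determines a Hopf algebra
$H(G;G_+,G_-)$. By a theorem of Lu, Yan and Zhu \cite{lyz0}, these are the
finite dimensional Hopf algebras having a basis with non-negative structure
constants. In \cite{lyz} the same authors determined the quasi-triangular
structures whose coefficients in this basis are non-negative as well. Such a
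structure is given by a pair of homomorphisms $\xi,\eta:G_+\to G_-$.

We remove the positivity assumption, first from the quasi-triangular
structure and then from the Hopf algebra. Theorem \ref{thm1} lists all
quasi-triangular structures on $H(G;G_+,G_-)$ over an arbitrary field, and
shows that each of them has a canonical positive part. Theorem \ref{thm2}
classifies the braidings on the category of bimodules attached to any
cocommutative Hopf algebra, any Hopf subalgebra and any 3-cocycle trivial on
it. This gives the quasi-triangular structures on all finite dimensional
abelian extensions, and the braidings on all group-theoretical fusion
categories. No semisimplicity or finiteness is assumed.

The closest earlier result is due to Nikshych \cite[Section 5]{nik}. He proved
the case of Theorem \ref{thm2} in which the group is finite, the field is
algebraically closed of characteristic zero, and the 3-cocycle is trivial. He
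pointed out that non-trivial cocycles are needed to reach further Hopf
algebras. Over such a field, the parameters in Theorem \ref{thm1} can also be
obtained by combining his theorem with our Proposition \ref{split}. That
proposition, the formula for $R$ and the consequences for positivity are not
in \cite{nik}. Group algebras were treated by Davydov \cite{dav}, doubles of
finite groups by Keilberg \cite{kei}, and extensions with quotient
$k{\bf Z}_2$ by Zhou and Liu \cite{zl,zhou}. Natale \cite{nat} excluded the
extensions coming from almost simple groups. Wang \cite{wang} decomposed a
coquasi-triangular form on a general bicrossproduct into four forms subject to
compatibility equations. Yu and Zhen \cite{yz} found necessary conditions for
infinite dimensional abelian extensions of groups to be coquasi-triangular,
and asked for a characterization in full generality. Theorem \ref{thm2}
provides one.

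We follow \cite{nik} in regarding a braiding as a subcategory of the Drinfeld
center. Twisted invariant bicharacters, and the idea of reading one off from
two subcategories that centralize each other, are due to Naidu, Nikshych and
Witherspoon \cite{nnw}. Their description of the subcategories of the center
was extended to finite group schemes, without cocycle, by Arreola and Gelaki
\cite{ag}. The arguments in \cite{nik,nnw} count dimensions, which is not
possible in our setting. We construct an inverse functor instead, and this
also yields an explicit formula for the braiding.

\section{Quasi-triangular structures}\label{sec2}

Throughout, $k$ is an arbitrary field. Let $G=G_+G_-$ be a unique
factorization of a finite group. For $u\in G_+$ and $x\in G_-$ we write
\[
ux=({}^ux)(u^x),\qquad xu=({}^xu)(x^u),
\]
where ${}^ux,x^u\in G_-$ and $u^x,{}^xu\in G_+$. The Hopf algebra
$H(G;G_+,G_-)$ has a basis of symbols $\{g\}$, $g\in G$, with
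\[
\{ux\}\{vx'\}=\delta_{u^x,v}\{uxx'\},\qquad
\Delta\{ux\}=\sum_{v\in G_+}\{uv^{-1}({}^vx)\}\ot\{vx\}.
\]
A {\em quasi-triangular structure} on a Hopf algebra $H$ is an invertible
$R\in H\ot H$ with $\Delta^{op}=R\Delta R^{-1}$,
$(\Delta\ot id)R=R_{13}R_{23}$ and $(id\ot\Delta)R=R_{13}R_{12}$.
Equivalently, $c(w'\ot w)=(w\ot w')R$ is a braiding on right $H$-modules.
Every braiding on right $H$-modules has this form.

\begin{thm}\label{thm1}
Consider the following three pieces of data.

{\em (a)} Homomorphisms $\xi,\eta:G_+\to G_-$ such that
\[
G_+'=\{u\xi(u^{-1}):u\in G_+\},\qquad G_+''=\{\eta(v^{-1})v:v\in G_+\}
\]
are normal subgroups of $G$ that commute with each other elementwise.

{\em (b)} A $G$-invariant bicharacter $b:G_+'\times G_+''\to k^\times$.

{\em (c)} Abelian normal subgroups $L_0,M_0$ of $G$ contained in $G_-$, and a
non-degenerate $G$-invariant bicharacter $b_0:L_0\times M_0\to k^\times$.

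\noindent Then
\begin{equation}\label{R}
R=\frac1{|L_0|}\sum_{\substack{u,v\in G_+\\ a\in L_0,\ n\in M_0}}
\frac{b(u\xi(u^{-1}),\eta(v^{-1})v)}{b_0(a,n)}\,
\{un(\eta(v)^u)^{-1}\}\ot\{v\xi(u)a\}
\end{equation}
is a quasi-triangular structure on $H(G;G_+,G_-)$. Every quasi-triangular
structure is obtained from exactly one choice of the data. For
$k\subset{\bf C}$, the element $R$ is positive if and only if $b=1$ and
$L_0=M_0=\{e\}$.
\end{thm}

Non-degeneracy of $b_0$ forces $|L_0|=|M_0|$ to be invertible in $k$. No
condition links (c) to (a) or (b). The last assertion recovers
\cite[Theorem 1]{lyz}, as we explain in Section \ref{sec4}. Coefficients like
$b$ already occur in the proof of that theorem, where positivity is used to
show that they equal $1$.

Theorem \ref{thm1} will follow from a general result, for which we need some
notation. Let $E$ be a cocommutative Hopf algebra. We use Sweedler's notation
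without indices. A letter that denotes an element of $E$ and occurs $r$ times
in a multilinear expression stands for the $r$ factors of its iterated
coproduct, or for its counit if $r=0$. Their order is irrelevant by
cocommutativity. The antipode is written $g^{-1}$, and we put
$h\circ g=hgh^{-1}$. To say that a vector $s$ in a comodule has {\em degree}
$g$ means that the occurrences of $g$ are the factors of the iterated coaction
on $s$. Scalar functions are multiplied and inverted by convolution, which is
commutative. When $E$ is a group algebra, all formulas may be read literally,
for group elements and homogeneous vectors.

The {\em support} of a comodule is the smallest subcoalgebra through which it
coacts. For a subcoalgebra $K$, we denote by $V_K$ the largest subcomodule of
$V$ with support in $K$.

Let $\omega:E^{\ot3}\to k$ be a normalized invertible 3-cocycle, and let $\cA$
be the monoidal category of all $E$-comodules, with associativity constraint
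given by $\omega$ of the three degrees. Let $D\subset E$ be a Hopf subalgebra
on which $\omega$ is trivial. Then $D$ is an algebra in $\cA$, and we write
$\cC=\cC(E,\omega,D)$ for the category of $D$-bimodules in $\cA$, with tensor
product $\ot_D$. For $x,x'\in D$ and $s$ of degree $g$, the bimodule axioms
read
\begin{equation}\label{bimod}
\begin{gathered}
(xx')s=\omega(x,x',g)\,x(x's),\qquad (xs)x'=\omega(x,g,x')\,x(sx'),\\
(sx)x'=\omega(g,x,x')\,s(xx').
\end{gathered}
\end{equation}
Since $(sx)x^{-1}$ is $s$ times an invertible scalar function, and likewise
$(sx^{-1})x$, the map $s\ot x\mapsto sx\ot x$ is bijective. Thus right
multiplication by $x$ can be cancelled, and we may define a vector $x\tr s$ by
\begin{equation}\label{conj}
(x\tr s)x=xs .
\end{equation}
Finally, put
\[
\theta_g(h,h')=\frac{\omega(h,h',g)\,\omega((hh')\circ g,h,h')}
{\omega(h,h'\circ g,h')},\qquad
\gamma_h(g,g')=\frac{\omega(h,g,g')\,\omega(h\circ g,h\circ g',h)}
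{\omega(h\circ g,h,g')}.
\]
The cocycle identity for $\omega$ gives the standard relation
\begin{equation}\label{theta}
\theta_g(hh',h'')\,\theta_{h''\circ g}(h,h')
=\theta_g(h,h'h'')\,\theta_g(h',h'').
\end{equation}

\bigskip

\noindent{\bf Definition} An {\em admissible triple} $(L,M,B)$ consists of
normal Hopf subalgebras $L,M\subset E$ that commute elementwise, and a
convolution invertible form $B:L\ot M\to k$, subject to the following
conditions. First, for $l,l'\in L$, $m,m'\in M$ and $h\in E$,
\begin{align}
B(l,mm')&=\theta_l(m,m')\,B(l,m)B(l,m'),\label{B1}\\
B(ll',m)&=\gamma_m(l,l')^{-1}B(l,m)B(l',m),\label{B2}\\
\theta_l(h\circ m,h)\,B(h\circ l,h\circ m)&=\theta_l(h,m)\,B(l,m).\label{B3}
\end{align}
Second, $LD=MD=E$. Third, $L_0=L\cap D$ and $M_0=M\cap D$ are finite
dimensional, and the restriction of $B$ to $L_0\ot M_0$ is non-degenerate.

\bigskip

As $\omega$ is trivial on $D$, this restriction is a Hopf pairing. Hence $L_0$
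and $M_0$ are commutative and dual to each other. We fix bases $a_i$ of $L_0$
and $n_i$ of $M_0$ that are dual under $B$.

\begin{thm}\label{thm2}
The braidings on $\cC(E,\omega,D)$ are in one-to-one correspondence with the
admissible triples. The braiding $c:V\ot_DV'\to V'\ot_DV$ belonging to
$(L,M,B)$ is the unique bimodule map such that
\begin{equation}\label{c}
c(s\ot t)=\sum_i\frac{B(l,m)\,B(a_i,m)}{B(l,n_i)}\;(n_i\tr t)\ot(a_i\tr s)
\end{equation}
for $s\in V_M$ of degree $m$ and $t\in V'_L$ of degree $l$.
\end{thm}

For a finite group $G$ and a subgroup on which $\omega$ is a coboundary, one
can make $\omega$ trivial on the subgroup by changing it within its class. So
the theorem covers every group-theoretical category.

We now recall how abelian extensions fit in. Suppose that $C\subset E$ is a
Hopf subalgebra such that the multiplication $D\ot C\to E$ is bijective. Write
$ux=({}^ux)(u^x)$ for $u\in C$ and $x\in D$. A {\em cocycle pair} consists of
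normalized invertible functions $\sigma$ on $C\ot D\ot D$ and $\tau$ on
$C\ot C\ot D$ with
\begin{align*}
\sigma(u;x,x')\,\sigma(u;xx',x'')&=\sigma(u^x;x',x'')\,\sigma(u;x,x'x''),\\
\tau(u,v;{}^{v'}x)\,\tau(uv,v';x)&=\tau(u,vv';x)\,\tau(v,v';x),\\
\sigma(uv;x,x')\,\tau(u,v;xx')&=\sigma(u;{}^vx,{}^{(v^x)}x')\,\sigma(v;x,x')\,
\tau(u,v;x)\,\tau(u^{({}^vx)},v^x;x').
\end{align*}
Let $\cW$ be the monoidal category of $C$-comodules $W$ with a unital map
$\tl:W\ot D\to W$ such that, for $w$ of degree $u$ and $w'$ of degree $v$, the
vector $w\tl x$ has degree $u^x$ and
\begin{equation}\label{W}
\begin{gathered}
(w\tl x)\tl x'=\sigma(u;x,x')\,w\tl xx',\\
(w\ot w')\tl x=\tau(u,v;x)\,(w\tl{}^vx)\ot(w'\tl x).
\end{gathered}
\end{equation}
If $\dim C<\infty$, then $\cW$ is the category of right modules over the
abelian extension $C^*\to H\to D$ defined by $(\sigma,\tau)$. Every finite
dimensional extension of a cocommutative Hopf algebra by a commutative one
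arises in this way; see \cite{mas2,sch2}. For $C=kG_+$, $D=kG_-$ and
$\sigma=\tau=1$ we get $H(G;G_+,G_-)$, with $w\{ux\}=w\tl x$ for $w$ of degree
$u$. If instead $\dim D<\infty$, then $\cW$ is the category of comodules over
the abelian extension $D^*\to H'\to C$.

The three identities above imply that
\begin{equation}\label{kac}
\omega(xu,x'u',x''u'')=\sigma(u;x',{}^{u'}x'')\,\tau(u^{x'},u';x'')
\end{equation}
is a 3-cocycle on $E$. It is the cocycle of Kac \cite{kac}. The next statement
is due to Schauenburg \cite{sch2}. We include the argument to fix conventions.

\begin{prop}\label{dict}
For the cocycle $(\ref{kac})$, the functor $V\mapsto V_C$ is a monoidal
equivalence $\cC(E,\omega,D)\to\cW$. The map $\tl$ is determined by
$wx=({}^ux)(w\tl x)$.
\end{prop}

\begin{pf}
We have $\omega(x,\cdot,\cdot)=1$. So the left action is an ordinary action
commuting with the right one, and $V=D\ot V_C$ by the fundamental theorem of
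Hopf modules. A right action is therefore the same as a map $\tl$. Since
$\omega(u,x,x')=\sigma(u;x,x')$, the last axiom in (\ref{bimod}) becomes the
first formula in (\ref{W}). Next, $(V\ot_DV')_C=V_C\ot V'_C$. The values
$\omega(u,v,x)=\tau(u,v;x)$ and $\omega(u,x,v)=1$ give the second formula in
(\ref{W}). The associativity constraints agree because $\omega$ is trivial on
$C$.
\end{pf}

\begin{cor}\label{ext}
The admissible triples for the cocycle $(\ref{kac})$ classify the
quasi-triangular structures on $H$ when $\dim C<\infty$, and the
coquasi-triangular structures on $H'$ when $\dim D<\infty$.
\end{cor}

\section{Proof of the classification theorem}\label{sec3}

This section proves Theorem \ref{thm2}. We use two facts about a cocommutative
Hopf algebra $K$. The map $N\mapsto KN^+$ is a bijection from normal Hopf
subalgebras to Hopf ideals, whose inverse takes the Hopf kernel \cite{new}.
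Also, $K$ is faithfully coflat over each quotient Hopf algebra \cite{mas1}.

Suppose that $M\subset E$ is normal and $MD=E$. Multiplication is then a
surjective Hopf algebra map from the smash product $M\rtimes D$ to $E$. Its
Hopf kernel consists of the elements $n\ot n^{-1}$ with $n\in M\cap D$. The
first fact therefore gives
\begin{equation}\label{bal}
E=M\ot_{M\cap D}D .
\end{equation}
By the second fact, $(M\rtimes D)\,\Box_E\,V\to V$ is surjective for every
$E$-comodule $V$.

The center $\cZ$ of $\cA$ has the following standard description \cite{maj}.
An object is a comodule $Y$ with a unital map $\tr:E\ot Y\to Y$ such that, for
$y$ of degree $g$,
\begin{equation}\label{Z}
h\tr y\ \mbox{ has degree }\ h\circ g,\qquad
(hh')\tr y=\theta_g(h,h')\,h\tr(h'\tr y).
\end{equation}
Its half-braiding $X\ot Y\to Y\ot X$ sends $s\ot y$ to $(h\tr y)\ot s$, where
$h$ is the degree of $s$. On a tensor product, with $y'$ of degree $g'$,
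\begin{equation}\label{Zten}
h\tr(y\ot y')=\gamma_h(g,g')^{-1}(h\tr y)\ot(h\tr y').
\end{equation}
For $Y\in\cZ$, let $\Phi Y=Y\ot D$ be the free right module, with the left
action for which $x(y\ot1)=(x\tr y)\ot x$. We identify $Y$ with $Y\ot1$. Then
(\ref{conj}) agrees on $Y$ with the given action. Since
$V\ot_D\Phi Y=V\ot Y$ and $\Phi Y\ot_DV=Y\ot V$, the half-braiding of $Y$
induces one on $\Phi Y$. In this way $\Phi$ becomes a braided functor from
$\cZ$ to the center $Z(\cC)$.

\begin{prop}[Schauenburg \cite{sch1}]\label{center}
The functor $\Phi:\cZ\to Z(\cC)$ is an equivalence.
\end{prop}

\begin{pf}
We recall the descent argument, suppressing associativity constraints. Let
$(V,e)\in Z(\cC)$, and let $\iota:k\to D$ be the unit. Evaluate $e$ on the free
bimodule $D\ot X\ot D$ and restrict it to $1\ot X\ot V$. This gives right
$D$-linear maps $f_X:X\ot V\to V\ot X\ot D$, natural in $X\in\cA$.
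Multiplicativity and naturality of $e$ yield
\begin{equation}\label{desc}
(V\ot X\ot\iota\ot X'\ot D)\,f_{X\ot X'}=(f_X\ot X'\ot D)(X\ot f_{X'}).
\end{equation}
Naturality for the product $D\ot D\to D$ shows that $f_k$ is a section of the
action $V\ot D\to V$.

Let $Y=\{s\in V:f_k(s)=s\ot1\}$. Taking $X=k$ in (\ref{desc}) shows that
$f_{X'}$ has values in $Y\ot X'\ot D$. In particular, $f_k$ is inverse to the
action $Y\ot D\to V$. Taking $X'=k$ shows that $f_X$ maps $X\ot Y$ into
$Y\ot X\ot1$. By (\ref{desc}), these restrictions are multiplicative in $X$.
So they come from a map $\tr$ satisfying (\ref{Z}), and $Y\in\cZ$.

For a bimodule $U$, naturality for $D\ot U\ot D\to U$ shows that $e_U$ agrees
on $U\ot Y$ with the half-braiding of $Y$. The case $U=D$ identifies the left
action on $V$. Hence $(V,e)\cong\Phi Y$. Finally, morphisms of $Z(\cC)$ commute
with the $f_X$, and the construction recovers $Y$ from $\Phi Y$. So $\Phi$ is
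fully faithful.
\end{pf}

\begin{lem}\label{lemconj}
On any bimodule, the operation $(\ref{conj})$ satisfies $(\ref{Z})$ for
$h,h'\in D$. Moreover, for $s$ of degree $g$,
\begin{equation}\label{leib}
x\tr(sx')=\gamma_x(g,x')^{-1}(x\tr s)(x\circ x').
\end{equation}
\end{lem}

\begin{pf}
The statement on degrees is clear. Use the three axioms (\ref{bimod}) and
(\ref{conj}) to move the elements of $D$ to the right of $s$. This gives
\begin{align*}
(xx')s&=\theta_g(x,x')\,\big(x\tr(x'\tr s)\big)(xx'),\\
x(sx')&=\gamma_x(g,x')^{-1}\big((x\tr s)(x\circ x')\big)x .
\end{align*}
Now cancel the right factors $xx'$ and $x$.
\end{pf}

Fix an admissible triple. Let $\cS(L,M,B)$ be the full subcategory of $\cZ$
formed by the objects with support in $L$ such that
\[
m\tr y=B(l,m)\,y\qquad\mbox{for $m\in M$ and $y$ of degree $l$.}
\]
It is a monoidal subcategory by (\ref{B2}) and (\ref{Zten}). We first show that
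only the action of $D$ needs to be specified on its objects.

\begin{lem}\label{glue}
Let $Y$ be an $L$-comodule with a unital map $\tr:D\ot Y\to Y$ satisfying
$(\ref{Z})$. Suppose that $n\tr y=B(l,n)y$ for $n\in M_0$. Then $\tr$ extends
uniquely to $E$ so that $Y\in\cS(L,M,B)$. A comodule map between two such
objects that commutes with $D$ also commutes with $E$.
\end{lem}

\begin{pf}
For $y$ of degree $l$, put $l'=x\circ l$. Any extension must send $mx\ot y$ to
\[
\rho(m,x)y=\theta_l(m,x)\,B(l',m)\;x\tr y .
\]
This proves uniqueness and the claim about maps. By (\ref{B1}) and
(\ref{theta}),
\begin{equation}\label{rho1}
\rho(m'm,x)y=\theta_l(m',mx)\,B(l',m')\,\rho(m,x)y .
\end{equation}
For $n\in M_0$ the hypothesis gives $\rho(n,x)y=(nx)\tr y$. So (\ref{rho1})
implies $\rho(m'n,x)=\rho(m',nx)$. By (\ref{bal}), the rule
$(mx)\tr y=\rho(m,x)y$ is well defined on $E$.

The condition on degrees in (\ref{Z}) holds because $M$ commutes with $L$.
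Equation (\ref{rho1}) is the second condition in (\ref{Z}) for $h\in M$. For
$h=z\in D$, we have $zmx=(z\circ m)(zx)$. Applying (\ref{theta}), (\ref{B3})
and (\ref{theta}) in turn, we get
\begin{align*}
\rho(z\circ m,zx)y
&=\theta_l(z\circ m,zx)\,\theta_l(z,x)\,B(z\circ l',z\circ m)\;z\tr(x\tr y)\\
&=\theta_l(zm,x)\,\theta_{l'}(z\circ m,z)\,B(z\circ l',z\circ m)\;z\tr(x\tr y)\\
&=\theta_l(zm,x)\,\theta_{l'}(z,m)\,B(l',m)\;z\tr(x\tr y)\\
&=\theta_l(z,mx)\;z\tr(\rho(m,x)y).
\end{align*}
Thus (\ref{Z}) holds for $h\in M$ and for $h\in D$, with $h'$ arbitrary. By
(\ref{theta}) it holds for $h\in MD=E$.
\end{pf}

\begin{prop}\label{equiv}
The functor $\Phi:\cS(L,M,B)\to\cC$ is a monoidal equivalence. The braiding that
it induces on $\cC$ satisfies $(\ref{c})$, and is determined by this formula.
\end{prop}

\begin{pf}
Let $V$ be a bimodule. For $n\in M_0$ and $t\in V_L$ of degree $l$, put
\[
\hat n\,t=B(l,n)^{-1}\,n\tr t .
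\]
The operators $\hat n$ commute with the coaction, since $M$ commutes with $L$.
By Lemma \ref{lemconj} and (\ref{B1}), they define an action of $M_0$. By
(\ref{B3}), we have $x\tr(\hat nt)=\widehat{x\circ n}\,(x\tr t)$ for $x\in D$.
Therefore the space $\Psi V$ of $M_0$-invariants in $V_L$ is a subcomodule
stable under $D$. By Lemma \ref{glue}, it is an object of $\cS(L,M,B)$. We show
that the functor $\Psi$ is inverse to $\Phi$. The main tool is the relation
\begin{equation}\label{heis}
\hat n(ta)=B(a,n)^{-1}(\hat nt)\,a,\qquad a\in L_0,
\end{equation}
which follows from (\ref{leib}) and (\ref{B2}).

First let $V=\Phi Y$ with $Y\in\cS(L,M,B)$. Then
\begin{equation}\label{VL}
(Y\ot D)_L=Y\ot L_0 .
\end{equation}
Indeed, the left side is a subcomodule for the coaction of $L\ot D$. If $(l,x)$
is the degree for this coaction, then $lx\in L$ on it, so that
$x=l^{-1}(lx)\in L_0$. By (\ref{heis}), $\hat n(y\ot a)=B(a,n)^{-1}y\ot a$.
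Non-degeneracy shows that the invariants are $Y\ot1$. Hence $\Psi\Phi Y=Y$.

Next let $V$ be arbitrary. We claim that $V=(\Psi V)D$. The comodule
$\tilde V=(L\rtimes D)\,\Box_E\,V$ maps onto $V$. If $s$ is the image of a
vector of degree $(l,x)$, then $s$ has degree $lx$. Thus
\[
sx^{-1}\in V_L,\qquad (sx^{-1})x=\omega(lx,x^{-1},x)\,s .
\]
The scalar function is invertible, so it acts bijectively on $\tilde V$. It
follows that $V=V_LD$.

Since $L_0$ is dual to $M_0$, the action of $M_0$ on $V_L$ amounts to a
coaction $t\mapsto\sum_ia_i\ot\hat n_it$ of $L_0$, commuting with that of $L$.
Let $a$ be the degree of $t$ for this second coaction, so that
$\hat nt=B(a,n)t$. By (\ref{heis}),
\begin{equation}\label{ta}
ta\in\Psi V,\qquad (ta)a^{-1}=\omega(l,a,a^{-1})\,t .
\end{equation}
The scalar function is again invertible, so $V_L=(\Psi V)L_0$. Together with
the last axiom in (\ref{bimod}), this proves the claim.

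The action $\Phi\Psi V\to V$ is a bimodule map by (\ref{conj}), and we have just
seen that it is onto. Its kernel $U$ satisfies
\[
\Psi U=U\cap\Psi\Phi\Psi V=U\cap(\Psi V\ot1)=0 .
\]
By the claim, $U=(\Psi U)D=0$. So $\Phi$ is an equivalence.

The induced braiding $c_{V,\Phi Y}$ is the half-braiding of $\Phi Y$. Let
$s\in V_M$ have degree $m$, and let $t\in V'_L$ have degrees $l$ and $a$ as
above. By (\ref{ta}), $c(s\ot ta)=B(la,m)\,ta\ot s$. Therefore
\begin{align*}
c(s\ot t)\,a&=\omega(m,l,a)\,B(la,m)\;ta\ot s\\
&=\omega(m,l,a)\,B(la,m)\,\omega(l,a,m)\;t\ot(a\tr s)a\\
&=\gamma_m(l,a)\,B(la,m)\;\big(t\ot(a\tr s)\big)a .
\end{align*}
Cancelling $a$ and using (\ref{B2}), we obtain
$c(s\ot t)=B(l,m)B(a,m)\,t\ot(a\tr s)$. This is (\ref{c}).

Finally, the argument for $V=V_LD$ also gives $V=V_MD$, and $V_MD=DV_M$ by
(\ref{conj}). So the vectors $s\ot t$ generate $V\ot_DV'$ as a bimodule.
\end{pf}

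We turn to the converse. For a braiding $c$ on $\cC$, let $\cS_c$ be the full
subcategory of those $Y\in\cZ$ for which the half-braiding of $\Phi Y$ is
$c_{-,\Phi Y}$. It is a monoidal subcategory, closed under direct sums. By
Proposition \ref{center}, every bimodule is isomorphic to $\Phi Y$ for some
$Y\in\cS_c$. Let $c'_{V,V'}=c_{V',V}^{-1}$ be the reverse braiding.

\begin{prop}\label{converse}
Every braiding $c$ on $\cC$ comes from an admissible triple $(L,M,B)$. The
reverse braiding comes from $(M,L,B')$, where $B'(m,l)=B(l,m)^{-1}$.
\end{prop}

\begin{pf}
Let $L$ and $M$ be the sums of the supports of the objects of $\cS_c$ and of
$\cS_{c'}$, respectively. They are sub-bialgebras of $E$. They are stable under
conjugation by (\ref{Z}). The bimodule $D\ot E\ot D$ has support $E$, and it is
the image under $\Phi$ of an object of either category. Hence $LD=MD=E$.

Taking direct sums, choose $Y\in\cS_c$ with support $L$ and $Y'\in\cS_{c'}$
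with support $M$. Then $L^*$, $M^*$ and $(L\ot M)^*$ act faithfully on $Y$,
$Y'$ and $Y\ot Y'$. For $y$ of degree $l$ and $y'$ of degree $m$, put
\[
P(y\ot y')=y\ot(l\tr y'),\qquad Q(y\ot y')=(m\tr y)\ot y' .
\]
Up to flips, these are the braidings of $\cZ$ between $Y$ and $Y'$. The functor
$\Phi$ carries them to $c'_{\Phi Y,\Phi Y'}$ and $c_{\Phi Y',\Phi Y}$, which are
inverse to each other. So $Q=P^{-1}$.

The map $P$ commutes with the coaction on $Y$, and hence so does $Q$. Since
$m\tr y$ has degree $m\circ l$, this says that
\[
(id\ot Q)\big((m\circ l)\ot y\ot y'\big)=(id\ot Q)(l\ot y\ot y').
\]
Cancelling $Q$ and applying linear forms to $y$ and $y'$, we get $m\circ l=l$
for all $l\in L$ and $m\in M$. Thus $L$ and $M$ commute.

By (\ref{Z}), the equality $Q=P^{-1}$ now reads
\[
(m\tr y)\ot y'=\theta_m(l^{-1},l)\;y\ot(l^{-1}\tr y').
\]
Apply linear forms to the second factor. We see that each element of $M$ acts
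on $Y$ through an element of $L^*$, which is unique. So there is a form $B$
with $m\tr y=B(l,m)y$. Replacing $Y$ by $Y\oplus Y_1$ shows that the same
formula holds on every $Y_1\in\cS_c$. Symmetrically, there is a form $B'$ with
$l\tr y'=B'(m,l)y'$ on $\cS_{c'}$. From $QP=id$ we get $B(l,m)B'(m,l)=1$.

Equation (\ref{B1}) follows by applying (\ref{Z}) to $(mm')\tr y$. Equation
(\ref{B2}) follows by applying (\ref{Zten}) to $Y\ot Y$. Equation (\ref{B3})
follows by expanding both sides of $(hm)\tr y=((h\circ m)h)\tr y$ and
cancelling the action of $h$.

To prove non-degeneracy, choose $Y_0\in\cS_c$ with $\Phi Y_0\cong D\ot D$. Its
support lies in $L_0=L\cap D$. Dividing by the right action of $D^+$ shows that
$(Y_0,\tr)$ is the regular left $D$-module. Let $y_0$ be a free generator, with
coaction $\sum_jl_j\ot y_j$, a finite sum with $l_j\in L_0$. Then
\begin{equation}\label{fin}
n\tr y_0=\sum_jB(l_j,n)\,y_j\qquad\mbox{for }n\in M_0=M\cap D,
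\end{equation}
and the left side determines $n$. So $M_0$ is finite dimensional, and $B$
embeds it in $L_0^*$. Symmetrically, $B'$ embeds $L_0$ in $M_0^*$. The two
dimensions are therefore equal, and $B$ is non-degenerate on $L_0\ot M_0$.

It remains to see that $L$ and $M$ are stable under the antipode. The finite
dimensional sub-bialgebra $L_0$ is a Hopf subalgebra. We may extend scalars to
an algebraic closure, where all cocommutative coalgebras are pointed. The
surjection $L\ot D\to E$ is then surjective on group-like elements
\cite[Corollary 5.3.5]{mon}. So for a group-like $l\in L$ we can write
$l^{-1}=l'x$, with group-like $l'\in L$ and $x\in D$. Then $x^{-1}=ll'\in L_0$,
so that $x\in L_0$ and $l^{-1}\in L$. A pointed bialgebra whose group-like
elements are invertible is a Hopf algebra \cite[Lemma 5.2.10]{mon}. Thus $L$ is
a Hopf subalgebra, and likewise $M$.

We have shown that $(L,M,B)$ is admissible and that $\cS_c\subset\cS(L,M,B)$.
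Hence $c$ and the braiding of Proposition \ref{equiv} agree on all pairs
$(V,\Phi Y)$ with $Y\in\cS_c$. They are therefore equal. The construction is
symmetric in $c$ and $c'$, which gives the last assertion.
\end{pf}

\begin{prop}\label{unique}
Different admissible triples give different braidings.
\end{prop}

\begin{pf}
Let $c$ come from $(L,M,B)$. Then $\cS(L,M,B)\subset\cS_c$. Conversely, for
$Y\in\cS_c$ there is $Y_1\in\cS(L,M,B)$ with $\Phi Y\cong\Phi Y_1$ in $\cC$. This
is an isomorphism in $Z(\cC)$ by naturality of $c$, so $Y\cong Y_1$ by
Proposition \ref{center}. Thus $c$ determines $\cS(L,M,B)=\cS_c$.

The objects of this category with trivial coaction are the modules over
$E/EM^+$. So the category determines $EM^+$, and hence $M$.

Let $L_1\subset L$ be the sum of the supports of its objects. It is a
sub-bialgebra. Formula (\ref{fin}) shows that $B$ embeds $M_0$ in
$(L_1\cap D)^*$. Since $\dim M_0=\dim L_0$, we get $L_0\subset L_1$. Now write
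$D\ot E\ot D\cong\Phi Y$ with $Y\in\cS(L,M,B)$. By (\ref{VL}), the comodule
$1\ot L\ot1$ embeds in $Y\ot L_0$. Hence $L\subset L_1L_0=L_1$. So the category
determines $L$. Finally, $B$ is determined by the action of $M$ on an object
with support $L$.
\end{pf}

Propositions \ref{equiv}, \ref{converse} and \ref{unique} together prove
Theorem \ref{thm2}.

\section{Comparison with positive structures}\label{sec4}

When $\omega=1$, conditions (\ref{B1})--(\ref{B3}) say that $B$ is an invariant
Hopf pairing. In this case an admissible triple splits into two independent
parts. A {\em normal complement} of $D$ is a normal Hopf subalgebra $K$ with
$K\cap D=k$ and $KD=E$. By (\ref{bal}), the multiplication $K\ot D\to E$ is
then bijective.

\begin{prop}\label{split}
For $\omega=1$, the admissible triples are in one-to-one correspondence with
the pairs consisting of
\begin{enumerate}
\item commuting normal complements $L',M'$ of $D$, with an $E$-invariant Hopf
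pairing $b:L'\ot M'\to k$;
\item finite dimensional normal Hopf subalgebras $L_0,M_0$ of $E$ contained in
$D$, with a non-degenerate $E$-invariant Hopf pairing $b_0:L_0\ot M_0\to k$.
\end{enumerate}
The correspondence is given by $L=L'L_0$, $M=M'M_0$ and
\[
B(la,mn)=b(l,m)\,b_0(a,n),\qquad l\in L',\ a\in L_0,\ m\in M',\ n\in M_0 .
\]
\end{prop}

\begin{pf}
Let $(L,M,B)$ be admissible. The Hopf subalgebra $L_0$ is normalized by $D$ and
centralized by $M$, so it is normal in $E$. The same holds for $M_0$. The map
\[
\pi:L\to M_0^*,\qquad \pi(l)=B(l,\cdot),
\]
is an $E$-equivariant Hopf algebra map, and it is bijective on $L_0$. Its Hopf
kernel $L'$ is therefore normal in $E$, with $L=L'L_0$ and $L'\cap L_0=k$. So
$L'$ is a normal complement of $D$, and $B$ is trivial on $L'\ot M_0$. Define
$M'$ symmetrically. Then $B$ is the product of its restrictions to $L'\ot M'$
and $L_0\ot M_0$.

Conversely, take data as in the statement. Two normal Hopf subalgebras with
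trivial intersection commute, because their commutators lie in both. So $L'$
and $M'$ commute with $L_0$ and $M_0$. Non-degeneracy of $b_0$ makes $L_0$
commutative, and invariance of $b_0$ under $L_0$ then shows that $L_0$ commutes
with $M_0$. Thus $L\cong L'\ot L_0$ and $M\cong M'\ot M_0$ commute, and they
meet $D$ in $L_0$ and $M_0$. The product pairing is admissible, and the
construction above recovers $L'$ and $M'$ from it.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm1}]
Take $E=kG$, $D=kG_-$ and $\omega=1$. The Hopf subalgebras of $kG$ are the
group algebras of subgroups. A normal complement of $G_-$ is the kernel of a
unique retraction $G\to G_-$. If $\xi$ is the restriction of this retraction to
$G_+$, then the kernel is $\{u\xi(u^{-1})\}=\{\xi(u^{-1})u\}$. Conversely,
whenever one of these sets is a normal subgroup, it is a normal complement, and
its retraction restricts to $\xi$. So the data of Proposition \ref{split} are
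those of the theorem, with $L'=kG_+'$ and $M'=kG_+''$. By Corollary \ref{ext},
they classify the quasi-triangular structures.

We now compute $R$. Let $w'$ and $w$ be vectors of degrees $v,u\in G_+$ in two
bimodules. Put
\[
x=\xi(u),\qquad z=\eta(v),\qquad l=ux^{-1}\in G_+',\qquad m=z^{-1}v\in G_+''.
\]
The element dual to $a\in L_0$ is $|L_0|^{-1}\sum_nb_0(a,n)^{-1}n$. Applying
(\ref{c}) to $z^{-1}w'\ot wx^{-1}$ gives
\[
c(w'\ot w)=\frac{b(l,m)}{|L_0|}\sum_{a,n}b_0(a,n)^{-1}\;
zn\,w\,x^{-1}n^{-1}\ot az^{-1}\,w'\,a^{-1}x .
\]
Replace $(a,n)$ by $(xa^{-1}x^{-1},xn^{-1}x^{-1})$, which does not change
$b_0(a,n)$. Up to a left factor in $G_-$, the tensor in the sum becomes
\begin{equation}\label{term}
w\,nx^{-1}\ot xa^{-1}x^{-1}z^{-1}\,w'\,xa .
\end{equation}
Since $L_0$ is normal in $G$, we have $v^{xa}=v^x$. Apply the retraction with
kernel $G_+''$ to the equality $vxa={}^v(xa)\,v^x$. The result is
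\begin{equation}\label{retr}
{}^v(xa)=zxa\,\eta(v^x)^{-1}.
\end{equation}
Substituting $w'xa={}^v(xa)(w'\tl xa)$, we see that (\ref{term}) equals
$w\,n\eta(v^x)^{-1}\ot(w'\tl xa)$. Hence, up to a left factor in $G_-$, it is
\[
\big(w\tl n\eta(v^x)^{-1}\big)\ot(w'\tl xa).
\]
The total left factor is $e$, because each term of $c(w'\ot w)$ has degree
$vu\in G_+$.

Finally, use $ml=lm$ and (\ref{retr}) with $a=e$ to get
\[
vu=zlmx=zu\,x^{-1}z^{-1}\,vx=zu\,\eta(v^x)^{-1}v^x .
\]
Thus $zu\in G_+\eta(v^x)$, which means that $\eta(v^x)=\eta(v)^u$. So
$c(w'\ot w)=(w\ot w')R$ with $R$ as in (\ref{R}).

The basis vectors occurring in (\ref{R}) are distinct, and the values of $b$
and $b_0$ are roots of unity. So $R$ is positive exactly when $b=1$ and
$b_0=1$. By non-degeneracy, the latter means $L_0=M_0=\{e\}$.
\end{pf}

In \cite{lyz}, the subgroups $G_+'$ and $G_+''$ are not asked to commute.
Instead, the bijection $F:G_+'\to G_+''$, $F(u\xi(u^{-1}))=\eta(u)u^{-1}$, is
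required to be a homomorphism. The two conditions are equivalent. Indeed, if
$q$ is the retraction with kernel $G_+''$, then $F(l)=q(l)l^{-1}$, and so
\[
F(ll')=q(l)F(l')l^{-1},\qquad F(l)F(l')=q(l)l^{-1}F(l').
\]

\begin{cor}\label{exist}
The following are equivalent for a unique factorization of a finite group.
\begin{enumerate}
\item $H(G;G_+,G_-)$ has a quasi-triangular structure over some field.
\item It has one over every field.
\item It has a positive one over ${\bf C}$.
\item $G_-$ has two commuting normal complements in $G$, possibly equal.
\end{enumerate}
\end{cor}

\begin{pf}
Each statement says that the data (a) exist, since (b) and (c) can always be
chosen trivial.
\end{pf}

The normal form of \cite[Theorem 3]{lyz} also holds without positivity.

\begin{cor}
Every quasi-triangular Hopf algebra $(H(G;G_+,G_-),R)$ is isomorphic to a
Drinfeld twist of one for which $\xi$ is trivial.
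\end{cor}

\begin{pf}
Consider the unique factorization $G=G_+'G_-$. By Proposition \ref{dict}, the
module categories of $H(G;G_+,G_-)$ and $H(G;G_+',G_-)$ are both equivalent to
$\cC(kG,1,kG_-)$. Both forgetful functors are isomorphic to
$V\mapsto k\ot_{kG_-}V$, and differ only in their monoidal structures. So the
two Hopf algebras differ by a twist, and structures with the same triple
correspond. The retraction with kernel $G_+'$ is trivial on $G_+'$.
\end{pf}

\section{Triangular structures}

A quasi-triangular structure is {\em triangular} if $R_{21}R=1\ot1$, that is,
if its braiding equals the reverse braiding. Propositions \ref{converse} and
\ref{unique} give the following criterion at once.

\begin{cor}
The braiding of an admissible triple $(L,M,B)$ is symmetric if and only if
$L=M$ and $B(l,m)B(m,l)=1$. In particular, the element $(\ref{R})$ is
triangular if and only if $\xi=\eta$, $L_0=M_0$, and both $b$ and $b_0$ are
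skew-symmetric.
\end{cor}

For positive $R$ this reduces to the condition $\xi=\eta$ found in \cite{lyz}.

\section{Cocycles and the set-theoretical Yang-Baxter equation}

Each positive structure yields a set-theoretical solution
$(u,v)\mapsto(u^{\eta(v)},{}^{\xi(u)}v)$ of the Yang-Baxter equation on $G_+$
\cite[Section 6]{lyz}. By Theorem \ref{thm1}, such a solution underlies every
quasi-triangular structure on $H(G;G_+,G_-)$. This remains true for extensions
with cocycles, after dividing by an abelian subgroup.

\begin{cor}\label{quot}
Let $H$ be the abelian extension defined by a unique factorization $G=G_+G_-$
of a finite group and any cocycle pair, over any field. Every quasi-triangular
structure on $H$ determines an abelian normal subgroup $N$ of $G$ contained in
$G_-$, together with a positive quasi-triangular structure on
$H(G/N;G_+,G_-/N)$.
\end{cor}

\begin{pf}
Regard $L$ and $M$ as subgroups. As in the proof of Proposition \ref{split},
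$L_0$ and $M_0$ are normal in $G$. They are abelian and commute with each
other. Put $N=L_0M_0$. Then $LN\cap G_-=MN\cap G_-=N$. So the images of $L$ and
$M$ in $G/N$ are commuting normal complements of $G_-/N$, and Theorem
\ref{thm1} applies.
\end{pf}

If $G$ is almost simple and $G_+\neq\{e\}$, then $L$ and $M$ would both contain
the socle of $G$, and could not commute. Thus Natale's non-existence theorem
\cite{nat} holds over every field, and the classification of finite simple
groups is not needed for it.

\section{Two examples}

The first example shows that $N$ cannot be omitted from Corollary \ref{quot}.
In other words, Proposition \ref{split} fails for general $\omega$.

Over ${\bf C}$, the Kac--Paljutkin algebra $H_8$ is an abelian extension
attached to a factorization of the dihedral group $G$ of order $8$. The factors
are a four-group and a non-central subgroup of order $2$. Since $H_8$ is
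self-dual, we may take $G_-$ to be the four-group. The only normal subgroup of
order $2$ is the center $Z$, which lies in $G_-$. So $G_-$ has no normal
complement, and $H(G;G_+,G_-)$ is not quasi-triangular. On the other hand,
$H_8$ is known to have exactly eight quasi-triangular structures
\cite{suz,wak}.

Theorem \ref{thm2} accounts for this number. Commuting normal subgroups with
$LG_-=MG_-=G$ must both be the cyclic subgroup of order $4$, or both be the
other four-group. In either case $L_0=M_0=Z$. The quotient of two solutions of
(\ref{B1})--(\ref{B3}) is an invariant bicharacter on $L\times L$. There are
four of these in each case, all trivial on $Z\times Z$. So each choice of $L$
carries either no structure or exactly four, and both choices must occur.

For an infinite example, let $G=\langle r\rangle\rtimes\langle z\rangle$ be the
infinite dihedral group. Take $C=k\langle r\rangle$, $D=k\langle z\rangle$ and
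trivial cocycles. No non-trivial normal subgroup of $G$ lies in
$\langle z\rangle$. The normal complements of $\langle z\rangle$ are
$\langle r\rangle$ and $\langle r^2,rz\rangle$, and the latter has trivial
centralizer. By Proposition \ref{split}, the coquasi-triangular structures on
$H'$ therefore correspond to the bicharacters
\[
b(r^i,r^j)=\lambda^{ij},\qquad \lambda\in k^\times .
\]
Over ${\bf R}$, every $\lambda>0$ gives a braiding with non-negative
coefficients. So the finiteness of $G$ is essential in the last assertion of
Theorem \ref{thm1}.

\end{document}
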